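\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\OO{{\mathcal O}}
\newcommand\calD{{\mathcal D}}
\newcommand\calL{{\mathcal L}}
\newcommand\calN{{\mathcal N}}
\newcommand\calQ{{\mathcal Q}}
\newcommand\tC{\widetilde C}
\newcommand\Pic{\operatorname{Pic}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Separating unlikely intersections on curves in $Y(1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset Y(1)^n$ be a curve over $\overline\Q$ lying in no proper special subvariety. The Zilber--Pink conjecture for $C$ reduces to showing that only finitely many points of $C$ satisfy two modular equations $\Phi_N=\Phi_M=0$ on disjoint pairs of coordinates. We prove that, for every such curve, the values of $\max\{M,N\}$ that occur between $X$ and $e^X$ lie in a bounded number of intervals $[Z,Z^2]$. If no two disjoint pairs of coordinates have the same set of poles, then the corresponding points form a bounded number of Galois orbits. In that case there are $O(\log^*X)$ orbits with $M,N\le X$, where $\log^*$ is the iterated logarithm. The results are unconditional, but they stop short of finiteness.
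\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A \textsl{special subvariety} of $Y(1)^n=\C^n$ is an irreducible component of a set defined by equations of two kinds: $x_i=\xi$, with $\xi$ a singular modulus, and $\Phi_N(x_i,x_j)=0$, with $\Phi_N$ the $N$th modular polynomial. We call an irreducible curve $C\subset Y(1)^n$ \textsl{generic} if it is defined over $\overline\Q$ and lies in no proper special subvariety. The Zilber--Pink conjecture predicts that only finitely many points of a generic curve belong to special subvarieties of codimension~$2$.

The first case is Andr\'e's theorem~\cite{An98} on equations in two singular moduli. It was made effective in~\cite{BMZ13,Ku12} and led to many explicit results, such as the theorem of Bilu, Faye and Zhu~\cite{BFZ} on the field generated by $x+\alpha y$. Their proof passes to a \textsl{dominant} conjugate, which is very close to the cusp, and then applies a separation estimate. In this article we use the same two steps in the case of the conjecture that is still open.

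Let us recall what is known.

\begin{theorem}\label{thknown}
Let $C$ be a generic curve.
\begin{enumerate}
\item Only finitely many points of $C$ lie on special subvarieties of codimension~$2$ having a constant coordinate \textup{(\cite{An98}, \cite[Theorem~2]{HP12})}.
\item Only finitely many points of $C$ satisfy two modular equations whose pairs of coordinates have exactly one member in common \textup{(\cite{Pa26})}.
\item The conjecture holds for $C$ if its closure contains $(\infty,\ldots,\infty)$ \textup{(\cite{DO25})}.
\end{enumerate}
\end{theorem}

Habegger and Pila~\cite[Theorem~1]{HP12} also proved the conjecture for ``asymmetric'' curves, a condition on the degrees of the coordinates. The recent theorem of Papas, item~2, rests on the interpolation method of~\cite{OAI} and needs the common coordinate. For curves not defined over $\overline\Q$, see~\cite{GZP}.

The points that remain are those satisfying
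\begin{equation}\label{etwo}
\Phi_N(x_i,x_j)=\Phi_M(x_k,x_l)=0,
\end{equation}
where $i,j,k,l$ are distinct and none of these four coordinates is a singular modulus. We call them \textsl{doubly isogenous}. The \textsl{level} of such a point is the least possible value of $\max\{M,N\}$. There are finitely many points of each level, and the counting argument of~\cite{HP12} gives $O_\varepsilon(X^\varepsilon)$ points of level at most $X$. We show that they are far more sparse. Our first result holds for all curves.

\begin{theorem}\label{thgap}
Let $C$ be a generic curve. There is a constant $c$ such that, for every $X\ge2$, the levels of the doubly isogenous points of $C$ that belong to $[X,e^X]$ are covered by at most $c$ intervals of the form $[Z,Z^2]$.
\end{theorem}

By a \textsl{pole} of the pair $(x_i,x_j)$ we mean a pole of $x_i$ or of $x_j$ on the smooth projective model of~$C$. Under a mild condition on the poles we can count the points themselves. This is our principal result.

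\begin{theorem}\label{thcount}
Let $C$ be a generic curve, defined over a number field $k$. Assume that no two disjoint pairs of coordinates have the same set of poles. There is a constant $c$ such that, for every $X\ge2$, the doubly isogenous points of $C$ with level in $[X,e^X]$ form at most $c$ Galois orbits over~$k$.
\end{theorem}

Let $\log^*X$ be the number of times one must apply the logarithm to $X$ to obtain a number not exceeding~$1$. By Theorem~\ref{thcount}, there are $O(\log^*X)$ orbits of level at most $X$. If there were infinitely many orbits, then their levels $\ell_1\le\ell_2\le\cdots$ would satisfy $\ell_{m+c}\ge e^{\ell_m}$ for all large~$m$.

\begin{example}
Let $E$ be an elliptic curve over $\overline\Q$ with Weierstrass coordinate~$x$, and let $P_1,\ldots,P_4\in E(\overline\Q)$ be distinct. The curve parametrized by $\bigl(x(s+P_1),\ldots,x(s+P_4)\bigr)$ satisfies the hypothesis of Theorem~\ref{thcount}. It is not asymmetric, and its closure avoids $(\infty,\ldots,\infty)$.
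\end{example}

We do not prove the conjecture. Remark~\ref{rmissing} describes an estimate that is missing.

Here is the plan. By the results of~\cite{HP12} and the isogeny estimates, we may restrict ourselves to points whose height is huge compared with their degree. Such a point has a dominant conjugate, extremely close to a fixed pole (Section~\ref{sdom}). There the two equations~\eqref{etwo} force an integral linear form in fixed numbers to be tiny, with a size that we know quite precisely. This gives Theorem~\ref{thgap}. To separate points of comparable size, we use a transcendence measure of Masser at infinite places, as Andr\'e did. At finite places we attach to the isogeny a point of a semi-abelian variety and apply the separation lemma of Section~\ref{ssemi}.

Playing the behavior at the cusps against isogeny estimates, with the help of a modular unit, is an idea of Bilu and Parent~\cite{BP11}. Section~\ref{ssemi} is an instance of Gelfond's method. Its aim, a vanishing order much larger than the degree that multiplies the height, is also that of the interpolation in~\cite{OAI}.

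\subsection{General conventions}

The constants implied by $O(\cdot)$ and $\ll$, the constants $c$, and the meaning of ``large'' depend only on the data fixed at the beginning of each section.

Absolute values on a number field $K$ extend the standard ones on $\Q$. We put $n_w=[K_w:\Q_w]/[K:\Q]$, so that the height of $\alpha\in K$ is $h(\alpha)=\sum_wn_w\log^+|\alpha|_w$. We write $\C_w$ for the completion of an algebraic closure of $K_w$. For Weil functions and canonical metrics, see~\cite{BG06}.

\section{Analysis lemmas}\label{sanalysis}

Let $\Omega$ be $\C$ or $\C_p$, and let $\OO$ be the ring of convergent power series in $t$ over~$\Omega$. We fix $\varphi_1,\ldots,\varphi_m\in\OO$ and a norm $\|\cdot\|$ on their $\Omega$-span~$V$.

Given $B\ge2$, we call a positive number $y$ \textsl{$B$-admissible} if there are integers $b_1,\ldots,b_m\in[-B,B]$ such that $R=\sum b_j\varphi_j$ satisfies $\|R\|\ge1/B$ and has a zero $t$ with $|t|=e^{-y}$.

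\begin{lemma}\label{lgap}
For large $B$, the $B$-admissible numbers $y\ge(\log B)^2$ are covered by $O(1)$ intervals of the form $[Z,2Z]$.
\end{lemma}

\begin{proof}
Write $R=\sum R_kt^k$. Choose $r\ge1$ such that $R\mapsto(R_0,\ldots,R_r)$ is injective on $V$. Then $\max_{k\le r}|R_k|\asymp\|R\|$, and for small $t$ we have
\[
\Bigl|\sum_{k>r}R_kt^k\Bigr|\ll\|R\|\,|t|^{r+1}.
\]

Let $y$, $R$ and $t$ be as in the definition, with $y\ge(\log B)^2$. Put $\mu=\max_{k\le r}|R_kt^k|$. Then $\mu\gg\|R\|\,|t|^r$, so the tail above is $O(|t|\mu)$. Since $R(t)=0$, there are two indices $k<k'\le r$ whose terms both have absolute value at least $\mu/(2r)$. Hence
\[
B^{-1}|t|^r\ll|R_k|\ll|R_{k'}|\,|t|\ll B|t| .
\]
For large $B$ this gives
\begin{equation}\label{esize}
e^{-(r+1)y}\le|R_k|\le e^{-y/2}.
\end{equation}

Suppose that sufficiently many intervals $[2^j,2^{j+1}]$ contain admissible numbers $y\ge(\log B)^2$. Then we can select $y_0,\ldots,y_m$ among these numbers, with the same index $k$ and with $y_{i+1}\ge4(r+1)y_i$. Let $R^{(0)},\ldots,R^{(m)}$ be the corresponding series. Their $m+1$ coefficient vectors in $\Z^m$ are linearly dependent. Thus
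\[
\sum_i a_iR^{(i)}_k=0
\]
for some integers $a_i\in[-m!B^m,m!B^m]$, not all zero. The absolute value in $\Omega$ of a non-zero $a_i$ lies between $(m!B^m)^{-1}$ and $m!B^m$. Taking the least $i$ with $a_i\ne0$ and using~\eqref{esize}, we find
\[
e^{-(r+1)y_i}\le m\,(m!B^m)^2e^{-2(r+1)y_i}.
\]
This is false for large $B$, because $y_i\ge(\log B)^2$.
\end{proof}

\begin{lemma}\label{lzeros}
Assume that $\Omega=\C$. There is a disc around $0$ in which every non-zero $R\in V$ has $O(1)$ zeros.
\end{lemma}

\begin{proof}
Let all the $\varphi_j$ be holomorphic on a neighborhood of $|t|\le5\rho$. If $R$ has $\nu$ zeros in $|t|\le\rho$, then dividing them out and using the maximum principle gives
$\sup_{|t|\le\rho}|R|\le2^{-\nu}\sup_{|t|\le5\rho}|R|$.
The two suprema are equivalent norms on $V$.
\end{proof}

\section{Separating points on a semi-abelian variety}\label{ssemi}

In this section we fix a number field $k$, a place $v$ of $k$, and an extension
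\[
0\to\Gm\to G\xrightarrow{\ \pi\ }A\to0
\]
over $k$, where $A$ is an abelian variety of dimension $r\ge1$. We identify $G$ with the complement of the zero section in a rigidified line bundle $\calQ\in\Pic^0(A)$. We fix a symmetric line bundle $\calL$ on $A$ that is the fourth power of an ample one, and we denote by $\hat h$ its N\'eron--Tate height. Both bundles carry their canonical metrics. The maps $g\mapsto\log\|g\|_w$ are homomorphisms on $G(\C_w)$. We put
\[
\nu(g)=\sum_wn_w\bigl|\log\|g\|_w\bigr|.
\]
This is the toric part of the canonical height of $g$; compare~\cite{Be95}. Finally, we fix local parameters $z=(z_0,\ldots,z_r)$ at the origin of $G$, defined over~$k$. We use them to measure distances near the origin.

Liouville's inequality allows a point of small degree and height $H$ to lie at distance $e^{-H}$ from the origin. We show that this cannot happen when the toric part of the height is small.

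\begin{lemma}\label{lsemi}
Assume that $G_{\overline k}$ contains no non-zero abelian subvariety. There is $\eta_0>0$ such that the following holds for large $H$. Let $K\supset k$ be a number field, and let $g\in G(K)$ satisfy
\[
[K:\Q]\le H^{\eta_0},\qquad\nu(g)\le H^{\eta_0},\qquad\hat h(\pi g)\le H .
\]
Assume that, at some place of $K$ above $v$, the distance from $g$ to the origin is at most $\varepsilon=\exp(-H^{1-\eta_0})$. Then $g$ is a torsion point of order $O(1)$.
\end{lemma}

\begin{proof}
Put $m=\lceil H^{3\eta_0}\rceil$ and $D=m^{r+1}$, where $\eta_0$ will be chosen small. We may replace $k$ by a fixed finite extension.

\paragraph{The space of sections.}
Consider
\[
V=\bigoplus_{j=0}^DH^0(A,\calL\otimes\calQ^{-j}).
\]
An element $F=(s_j)$ of $V$ defines the section $g'\mapsto\sum_js_j(\pi g')\otimes g'^{\otimes j}$ of $\pi^*\calL$. We let $\|F\|_w$ be the largest of the supremum norms of the $s_j$.

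Let $T_x$ denote translation by $x$. Choose $q\in A(k)$ with $T_q^*\calL\cong\calL\otimes\calQ^{-1}$. The theorem of the square gives isometries
\[
T_{jq}^*\calL\cong\calL\otimes\calQ^{-j}\otimes\calL_{jq},
\]
where $\calL_{jq}$ is the fiber at $jq$. Some member of a fixed basis of $H^0(A,\calL)$ takes a non-zero value $e$ at $jq$. The norms of $e$ are bounded above, and $\sum n_w\log\|e\|_w=-\hat h(jq)$. Hence $\sum n_w\bigl|\log\|e\|_w\bigr|\ll1+j^2$. Translating the fixed basis and dividing by $e$, we obtain a $k$-basis $(F_i)$ of $V$ with
\begin{equation}\label{ebasis}
\sum_wn_w\log^+\max_i\|F_i\|_w\ll D^3.
\end{equation}

\paragraph{Cauchy's inequality.}
There are numbers $\rho_w\le1\le C_w$, equal to $1$ for almost all places $w$ of $k$, with the following three properties. First, $z$ identifies a neighborhood $B_w$ of the origin in $G(\C_w)$ with the open polydisc of radius $\rho_w$. Second, $\|b\|_w\le C_w$ for $b\in B_w$. Third, for every $x\in A(\C_w)$, some member of the fixed basis of $H^0(A,\calL)$ has norm between $C_w^{-1}$ and $C_w$ on all of $x+\pi(B_w)$. Indeed, for almost all $w$ we may take the residue polydisc. For the other $w$ we use that addition on $A$ is uniformly continuous in the chordal metric.

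Let $g'\in G(\C_w)$, and trivialize $\calL$ by a section as above, with $x=\pi g'$. The Taylor coefficients of order at most $m$ of $b\mapsto F(g'+b)$, in the coordinates $z(b)$, are then bounded by
\begin{equation}\label{ecauchy}
\|F\|_w\,\max\{1,\|g'\|_w\}^D\,(C_w')^{D},
\end{equation}
where the $C'_w\ge1$ are fixed and almost all equal to~$1$.

\paragraph{The auxiliary section.}
Vanishing to order $m$ at the origin amounts to at most $m^{r+1}<\dim V$ linear equations over $k$. Their coefficients are controlled by~\eqref{ebasis} and~\eqref{ecauchy}. Cramer's rule gives a non-zero solution $F$ with
\[
\sum_wn_w\log^+\|F\|_w\ll D^5.
\]

\paragraph{Extrapolation.}
Fix an integer $l_0$. We claim that, for large $H$, the section $F$ vanishes to order at least $m/2$ at each of the points $lg$ with $0\le l\le l_0$.

Otherwise, a non-zero Taylor coefficient of least order of $b\mapsto F(lg+b)$ has order less than $m/2$. It is a $K$-rational element $\xi$ of the fiber $\calL_{\pi(lg)}$. Thus
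\[
\sum_wn_w\log\|\xi\|_w=-\hat h(\pi(lg))\ge-l_0^2H.
\]
We bound $\|\xi\|_w$ by~\eqref{ecauchy} at every place except the given one. There, if $|z(b)|\le\varepsilon$, then $|z(lg+b)|\le c\varepsilon$, with $c$ depending on $l_0$. The Schwarz lemma at the origin, followed by Cauchy's inequality with radius $\varepsilon$, gains the factor $c^m\varepsilon^{m/2}$. This place has weight at least $H^{-\eta_0}$. Hence
\[
\tfrac12\,mH^{1-2\eta_0}\le l_0^2H+O_{l_0}\bigl(D^5+DH^{\eta_0}\bigr).
\]
The left-hand side is at least $\frac12H^{1+\eta_0}$. If $\eta_0\le1/(20(r+1))$, this is false for large~$H$.

\paragraph{The zero estimate.}
The space $V$ is the space of sections of $\calN=\OO(D)\otimes\pi^*\calL$ on the compactification $\overline G={\mathbb P}(\OO_A\oplus\calQ^{-1})$. By Mumford's theorem on products of sections~\cite{Mu70}, this gives a projectively normal embedding. For an abelian subvariety $A'\subset A$, the degree of $\pi^{-1}(A')$ in this embedding is $(\dim A'+1)D\deg_\calL A'$.

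The translations of $G$ are given, locally in families, by quadratic forms, whatever $D$ is (see~\cite{La87}). Indeed, $\calN^2\otimes T_{g'}^*\calN^{-1}$ is a twist of $\calN$ by an element of $\Pic^0(A)$. It is therefore generated by its sections and has no higher cohomology. So its sections extend locally in $g'$, and each of them yields quadratic formulas for the translation.

Consequently, Philippon's zero estimate~\cite[Th\'eor\`eme~2.1]{Ph86} applies to the linear form $F$ with constants independent of $D$. Take $l_0=(r+1)l_1$ and $\Gamma=\{0,g,\ldots,l_1g\}$. The estimate provides a connected algebraic subgroup $G'\ne G$ such that
\[
m^{\operatorname{codim}G'}\cdot\#\bigl((\Gamma+G')/G'\bigr)\cdot\deg G'\ll\deg G\ll D,
\]
with constants that are also independent of $l_1$.

If $G'\supset\Gm$, then $\deg G'\ge D$ and $m\ll1$, which is false for large $H$. Otherwise $G'$ is an abelian variety, so $G'=0$. Then $\#\Gamma\ll D/m^{r+1}=1$. If $l_1$ was chosen larger than the last implied constant, it follows that $g$ has order at most~$l_1$.
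\end{proof}

\section{More on doubly isogenous points}\label{siso}

There are finitely many choices of indices in~\eqref{etwo}, so we may treat only
\[
\Phi_N(x_1,x_2)=\Phi_M(x_3,x_4)=0.
\]
From now on we fix a smooth projective curve $\tC$ covering $C$, on which the $x_i$ are the $j$-invariants of Legendre curves $E_i$. We enlarge $k$ so that these objects, and all the poles of the $x_i$, are defined over $k$. This changes degrees and numbers of orbits only by bounded factors.

Let $\Sigma\subset\tC(\overline\Q)$ be the set of points satisfying the two equations for some $M,N$, with none of $x_1,\ldots,x_4$ a singular modulus. At $s\in\Sigma$ the cyclic isogenies $E_1\to E_2$ and $E_3\to E_4$ are unique up to sign. In particular, $s$ determines $N$ and $M$. We write
\[
\ell=\max\{M,N\},\qquad d=[k(s):\Q],\qquad h=\max\{2,h(x_1(s)),\ldots,h(x_4(s))\}.
\]
We may assume that $\Sigma$ is infinite, and we discard finite subsets of it without comment.

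\subsection{Heights and degrees}

We will use the following known facts.

\begin{itemize}
\item For every $\delta>0$, only finitely many $s\in\Sigma$ satisfy $d\ge\ell^\delta$. This is what the counting argument of~\cite[\S5]{HP12} proves. Asymmetry enters there only through the lower bound for $d$, and the result is used in the present form in~\cite{DO25,Pa26}.
\item We have $\ell\ll d^2(h+\log d)^2$, by~\cite[Th\'eor\`eme~1.4]{GR14}.
\item The heights of two $j$-invariants related by an isogeny of degree $a$ differ by $O(1+\log a)$, see~\cite{Pz19}.
\item The degree and the logarithmic height of $\Phi_N$ are $O(N^2)$, see~\cite{Co84}.
\end{itemize}

Fix a small $\eta>0$. The first two facts, with $\delta=\eta/5$, allow us to assume that $\ell\le h^5$ and $d\le h^\eta$.

None of $x_1,\ldots,x_4$ is constant. Indeed, the two members of a pair cannot both be constant, because $C$ is generic. If only one of them were constant, the third fact would give $h\ll1+\log\ell$, and $\Sigma$ would be finite.

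Eliminate $x_2$ between $\Phi_N(x_1,x_2)=0$ and the equation of the projection of~$C$. We obtain a non-zero polynomial of height $O(N^2)$ that vanishes at $x_1(s)$. Hence $h\ll N^2$. Thus we may assume that
\begin{equation}\label{elarge}
d\le h^\eta,\qquad h^{1/3}\le N\le\ell\le h^5\qquad(s\in\Sigma),
\end{equation}
and $h$ tends to infinity along $\Sigma$.

\subsection{A modular unit}

Recall from~\cite{Ta95} that an isogeny of degree $N$ between Tate curves with parameters $q_1$ and $q_2$ is induced, up to sign, by $z\mapsto z^a$, where
\begin{equation}\label{etate}
q_1^a=q_2^b,\qquad ab=N,\qquad a,b\in\Z_{>0}.
\end{equation}

Let $\Delta$ be the discriminant modular form, let $\phi:E_1\to E_2$ be the cyclic isogeny at $s\in\Sigma$, and let $\omega\neq0$ be an invariant differential on $E_2$. The number
\[
U=\Delta(E_1,\phi^*\omega)/\Delta(E_2,\omega)
\]
depends neither on $\omega$ nor on the sign of $\phi$, so it belongs to $k(s)$. At a place where~\eqref{etate} holds we have
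\begin{equation}\label{eutate}
a^{12}U=\Delta(q_1)/\Delta(q_2).
\end{equation}

\begin{lemma}\label{lunit}
For $s\in\Sigma$ we have
\[
\sum_wn_w\Bigl|\log|U|_w+\log^+|x_1(s)|_w-\log^+|x_2(s)|_w\Bigr|\ll\log h.
\]
\end{lemma}

\begin{proof}
At a finite place the expression in the bars is at most $12\bigl|\log|N|_w\bigr|$ in absolute value. For potentially multiplicative reduction this follows from~\eqref{eutate}. For potentially good reduction it holds because $\phi$ multiplies the N\'eron differentials by a divisor of $N$.

At an infinite place, write $x_i(s)=j(z_i)$ with $z_i$ in the standard fundamental domain. Comparing covolumes, we find
\[
|U|=N^{-6}\,\frac{|\Delta(z_1)|(\Im z_1)^6}{|\Delta(z_2)|(\Im z_2)^6}.
\]
Moreover,
\[
\log\bigl(|\Delta(z_i)|(\Im z_i)^6\bigr)=-\log^+|x_i(s)|+O\bigl(\log(2+\log^+|x_i(s)|)\bigr).
\]
We sum over the places, using the concavity of the logarithm and~\eqref{elarge}.
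\end{proof}

\section{The dominant conjugate}\label{sdom}

If $x_1,\ldots,x_4$ have a common pole, then $\Sigma$ is finite by item~3 of Theorem~\ref{thknown}, applied to the projection of $C$ to $Y(1)^4$. So we assume that they do not.

Fix a pole $P$ of one of them, and let $e_i\ge0$ be the order of the pole of $x_i$ at~$P$. After renumbering we have $e_1>0$, and one of the following holds:
\begin{align}
&e_3=e_4=0;\label{ecasei}\\
&e_2=0\quad\text{and}\quad(e_3,e_4)\ne(0,0).\label{ecaseii}
\end{align}
Under the hypothesis of Theorem~\ref{thcount}, we choose $P$ so that~\eqref{ecasei} holds. We also fix a local parameter $t\in k(\tC)$ at $P$.

\subsection{Existence}

\begin{proposition}\label{pdom}
There is a finite set $S$ of places of $k$ with the following property. Every $s\in\Sigma$ of large height has, for some $v\in S$, a $k$-conjugate in $\tC(\C_v)$ that lies in a small disc around $P$ and for which $y=-\log|t|_v$ satisfies
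\begin{equation}\label{ey}
h\ll y\ll h^{1+\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_w$ be Weil functions for the divisor $P$. Then $\sum n_w\lambda_w(s)\asymp h$. Using a smooth model of $\tC$, we can choose $S$, containing the infinite places, so that for $w$ not above $S$ we have $\lambda_w\ge0$ and
\[
\log^+|x_i(s)|_w=e_i\lambda_w(s)\quad(i=1,2)\qquad\text{whenever }\lambda_w(s)>0.
\]
We claim that these places contribute $o(h)$ to the sum.

If $e_2=0$, they contribute nothing, because integrality of the $j$-invariant is preserved by isogenies.

Now let $e_2>0$ and $\lambda_w(s)>0$. In~\eqref{etate} we have $ae_1=be_2$. So the integer $a=(Ne_2/e_1)^{1/2}$ does not depend on $w$. Let $E'$ be the quotient of $E_1$ by the unique subgroup of order $a$ in $\ker\phi$. At $w$ this subgroup is $\mu_a$, so that $E'$ has Tate parameter $q_1^a$. Hence
\[
ae_1\sum_{w\text{ not above }S}n_w\lambda_w(s)\le h(j(E'))\ll h+\log N\ll h.
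\]
Since $a$ tends to infinity by~\eqref{elarge}, the claim follows.

Thus $\lambda_w(s)\gg h$ for some $w$ above $S$. Also $\lambda_w(s)\ll dh$, because $n_w\ge1/d$ and the Weil functions are bounded below. Finally, $\lambda_w=-\log|t|_w+O(1)$ near~$P$.
\end{proof}

For $v\in S$, let $\Sigma_v\subset\tC(\C_v)$ be the set of the conjugates so obtained. Every Galois orbit in $\Sigma$ is represented in some $\Sigma_v$. By~\eqref{elarge} and~\eqref{ey}, we may assume that
\begin{equation}\label{elevel}
y^{1/4}\le\ell\le y^6 .
\end{equation}

\subsection{Local equations}\label{sslocal}

Fix $v\in S$ with $\Sigma_v$ infinite, and let $\OO$ be the ring of convergent power series in $t$ over $\C_v$. We define functions $\tau_i\in\OO[\log t]$ and matrices $\gamma,\gamma'$ such that
\begin{equation}\label{elocal}
\tau_1=\gamma\tau_2,\qquad\tau_3=\gamma'\tau_4
\end{equation}
at each point of $\Sigma_v$. The matrices depend on the point, and the functions do not.

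\paragraph{Infinite places.}
We choose $\tau_i$ with $j(\tau_i)=x_i$ and $\tau_i-e_i(\log t)/(2\pi\sqrt{-1})\in\OO$, using the principal branch of the logarithm. The matrices are integral, of determinants $N$ and $M$. The real parts of the $\tau_i$ are bounded and $1\ll\Im\tau_i\ll y$, so the entries are $O(y\sqrt\ell)$.

\medskip

If $v$ is finite, then on a small disc around $P$ each $x_i$ is either everywhere integral or nowhere integral. The two members of a pair behave alike, because $\Sigma_v$ is infinite. The pair $(x_1,x_2)$ is non-integral.

\paragraph{Non-integral pairs.}
The Tate parameters $q_i$ belong to $\OO$. We put $\tau_i=\log q_i$, for a fixed branch of the $p$-adic logarithm. Then $\tau_i-e_i\log t\in\OO$. By~\eqref{etate}, the matrix is integral and diagonal, of determinant $N$ or $M$.

\paragraph{An integral pair.}
This can only be $(x_3,x_4)$, in case~\eqref{ecasei}. After a finite extension of $k_v$, the curves $E_3,E_4$ have good and constant reductions $\overline E_3,\overline E_4$ over a small disc. The isomorphism of Berthelot and Ogus~\cite{BO83} identifies the de Rham cohomology of the fibers of $E_i$ with $H^1_{\rm cris}(\overline E_i)\otimes\C_v$. It is compatible with isogenies and with parallel transport; see also~\cite[\S3]{DOP}. We let $\tau_i\in\OO$ be the slope of the Hodge line, in a basis for which this slope is finite at $t=0$.

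The isogeny reduces to an element of degree $M$ in the fixed lattice $\operatorname{Hom}(\overline E_3,\overline E_4)$, and $\gamma'$ is its action on cohomology. Thus $\gamma'$ is a combination of at most four fixed matrices, with integer coefficients $O(\sqrt M)$. Its determinant is a fixed non-zero multiple of $M$.

\begin{lemma}\label{lindep}
The eight functions $\tau_i$ and $d\tau_i/dt$ are algebraically independent over $\C_v(\tC)$.
\end{lemma}

\begin{proof}
The families $E_i$ are non-isotrivial and pairwise non-isogenous. Their joint monodromy group is therefore Zariski dense in $\mathrm{SL}_2^4$, see~\cite{An92}. The group $\mathrm{SL}_2$ acts transitively on the non-zero tangent vectors of the projective line. This proves the lemma for infinite $v$.

For finite $v$, choose a field isomorphism $\C_v\cong\C$. In both cases above, $\tau_i$ is a quotient of two independent solutions of the Picard--Fuchs equation of $E_i$. So its image in $\C((t))(\log t)$ has the same Schwarzian derivative as the complex function $\tau_i$ attached to the resulting embedding of $k$. The two functions differ by a constant M\"obius transformation, and the lemma follows from the infinite case.
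\end{proof}

\section{Separating the levels}\label{slevels}

In this section we prove Theorem~\ref{thgap}. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we put
\[
J_\gamma(Y)=cY+d,\qquad F_\gamma(X,Y)=XJ_\gamma(Y)-(aY+b).
\]

\begin{proposition}\label{pwindows}
Let $Y$ be large. The values of $y$ on $\Sigma_v$ that belong to $[Y,\exp(Y^{1/3})]$ are covered by $O(1)$ intervals $[Z,2Z]$.
\end{proposition}

\begin{proof}
To each point of $\Sigma_v$ we attach a series $R\in\OO$ that vanishes at this point.

In case~\eqref{ecasei} we take $R=F_{\gamma'}(\tau_3,\tau_4)$. The functions $1,\tau_3,\tau_4,\tau_3\tau_4$ are linearly independent by Lemma~\ref{lindep}. Hence $\|R\|\gg|\det\gamma'|_v^{1/2}\gg M^{-1/2}$.

In case~\eqref{ecaseii} we eliminate $\log t$ between the two equations~\eqref{elocal}. The three functions
\[
\tau_2,\qquad\tau_3^*=\tau_3-\frac{e_3}{e_1}\tau_1,\qquad\tau_4^*=\tau_4-\frac{e_4}{e_1}\tau_1
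\]
belong to $\OO$ and are algebraically independent over $\C_v$. We take
\[
R=e_1^2J_\gamma(\tau_2)^2\,F_{\gamma'}\Bigl(\tau_3^*+\frac{e_3}{e_1}\gamma\tau_2,\ \tau_4^*+\frac{e_4}{e_1}\gamma\tau_2\Bigr).
\]
In this case both matrices are integral. So $R$ is a polynomial of bounded degree in $\tau_2,\tau_3^*,\tau_4^*$, with integer coefficients bounded by a power of $y$. This polynomial is not zero: the polynomial $F_{\gamma'}$ is not zero, and we have only translated its arguments by elements of $\Q(\tau_2)$. Since the monomials are linearly independent, $\|R\|$ is at least a negative power of $y$.

In both cases, by~\eqref{elevel}, the series $R$ is an integral combination of fixed series, with coefficients at most $y^c$, and $\|R\|\ge y^{-c}$. If $y\le\exp(Y^{1/3})$, then $y$ is therefore $B$-admissible for $B=\exp(Y^{1/2})$. We conclude by Lemma~\ref{lgap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thgap}]
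We may assume that $X$ is large. If $\ell\in[X,e^X]$, then $y\in[X^{1/6},e^{4X}]$ by~\eqref{elevel}. This range is covered by two of the ranges in Proposition~\ref{pwindows}. Hence, for each $v\in S$, the numbers $y$ lie in $O(1)$ intervals $[Z,2Z]$ with $Z$ large. For such an interval, $\ell$ lies in $[Z^{1/4},Z^7]$. This is covered by five intervals of the form $[Z',Z'^2]$.
\end{proof}

\section{Counting the Galois orbits}

In this section we prove Theorem~\ref{thcount}. We are in case~\eqref{ecasei}. By the proof just given, it suffices to show the following.

\begin{proposition}\label{pcount}
Let $v\in S$ and let $Z$ be large. Then $\Sigma_v$ has $O(1)$ points with $y\in[Z,2Z]$.
\end{proposition}

We consider infinite and finite places separately.

\subsection{The case of an infinite place}

Let $z$ be a point of the upper half-plane with $j(z)$ algebraic. Then
\begin{equation}\label{emasser}
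|z-\alpha|\ge\exp\bigl(-c(z)(\log H)^4\bigr)
\end{equation}
for every algebraic $\alpha\ne z$ of degree at most $2$ and naive height at most $H$, where $H\ge3$. For quadratic $z$ this follows from Liouville's inequality. For the other $z$ it is a theorem of Masser~\cite[Theorem~I]{Ma75}.

We apply it to $z_3=\tau_3(0)$ and $z_4=\tau_4(0)$. For each of our points, $\gamma'$ has entries at most $Z^c$. Since it is a hyperbolic isometry, \eqref{elocal} gives
\begin{equation}\label{eclose}
|z_3-\gamma'z_4|\ll e^{-Z}.
\end{equation}

Assume first that $z_4$ is not quadratic. Suppose that two points have non-proportional matrices $\gamma'$ and $\gamma''$. Then the non-scalar integral matrix $\beta=(\det\gamma'')\gamma''^{-1}\gamma'$ moves $z_4$ by $O(e^{-Z})$. The non-zero integral polynomial $F_\beta(X,X)$ thus has a root within $e^{-Z/3}$ of $z_4$, contrary to~\eqref{emasser}. So all the points are zeros of a single series $F_{\gamma'}(\tau_3,\tau_4)$, and Lemma~\ref{lzeros} bounds their number.

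Now assume that $z_4$ is quadratic. Then~\eqref{emasser} and~\eqref{eclose} give $\gamma'z_4=z_3$. Put $W_i=(\tau_i-z_i)/(\tau_i-\bar z_i)$ for $i=3,4$. The equation $\tau_3=\gamma'\tau_4$ becomes
\[
W_3/W_4=\rho,\qquad\text{where }\rho=J_{\gamma'}(\bar z_4)/J_{\gamma'}(z_4).
\]
The meromorphic germ $W_3/W_4$ is not constant, by Lemma~\ref{lindep}. Since $|\rho|=1$, there are no points to count unless this germ is holomorphic at $0$. If it is, the numbers $\rho$ attached to our points differ by $O(e^{-Z})$. They lie in $\Q(z_4)$ and have height $O(\log Z)$, so they are all equal. A fixed non-constant germ takes each value $O(1)$ times near~$0$. This proves Proposition~\ref{pcount} for infinite~$v$.

\subsection{The case of a finite place}

Here we use only the first isogeny. Let $\calD$ be the polar divisor of $x_1$ minus that of~$x_2$. Then $\log^+|x_1|_w-\log^+|x_2|_w$ is a Weil function for $\calD$. Since $h(x_1(s))-h(x_2(s))=O(\log h)$ on $\Sigma$, we have $\deg\calD=0$.

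For each of our points $s$, let $a$ be as in~\eqref{etate} at the place under consideration, and put $u(s)=a^{12}U$. As $a\le N$, Lemma~\ref{lunit} remains true with $u(s)$ in place of $U$. By~\eqref{eutate}, the $v$-adic value of $u(s)$ is the value at $s$ of the fixed function
\begin{equation}\label{efixed}
\Delta(q_1)/\Delta(q_2)\in t^{e_1-e_2}\OO^\times.
\end{equation}
Note that $e_1-e_2$ is the multiplicity of $P$ in $\calD$. By~\eqref{elarge} and~\eqref{ey}, all our points have $h\ll Z$ and $d\ll Z^\eta$.

\subsubsection{The class of $\calD$ is torsion}

Write $m\calD=\operatorname{div}f$, with $m\ge1$ and $f\in k(\tC)$. By Lemma~\ref{lunit}, the number $u(s)^m/f(s)$ has height $O(\log Z)$. By~\eqref{efixed}, it is the value at $s$ of
\[
\Psi=f^{-1}\bigl(\Delta(q_1)/\Delta(q_2)\bigr)^m\in\OO^\times.
\]
Two such values differ by $O(e^{-Z})$, and their difference has degree $O(Z^{2\eta})$. Liouville's inequality shows that they are equal.

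It remains to see that $\Psi$ is not constant, for then it takes each value $O(1)$ times near $0$. We have the classical identity
\[
\Delta(q_i)=\frac{(dx_i/d\tau_i)^6}{x_i^4(x_i-1728)^3}.
\]
So a constant $\Psi$ would make $d\tau_2/d\tau_1$ algebraic over $\C_v(\tC)$, contrary to Lemma~\ref{lindep}.

\subsubsection{The class of $\calD$ is not torsion}

Embed $\tC$ in its Jacobian $A_0$, with base point $P$. The bundle $\OO(\calD)$ is the restriction of some non-torsion $\calQ_0\in\Pic^0(A_0)$. Let $G_0$ be the corresponding extension of $A_0$ by $\Gm$, and let $1_\calD$ be the canonical rational section of $\OO(\calD)$. We put
\[
g(s)=u(s)^{-1}1_\calD(s)\in G_0(k(s)).
\]
Lemma~\ref{lunit} says precisely that $\nu(g(s))\ll\log Z$. By~\eqref{efixed}, the point $g(s)$ is the value at $s$ of a fixed analytic map from a disc around $P$, with $P$ included, to $G_0(\C_v)$. Hence, for two of our points $s$ and $s'$, the difference $g(s)-g(s')$ lies within $O(e^{-Z})$ of the origin.

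Let $B$ be the largest abelian subvariety of $G_0$, and let $m$ be the order of $B\cap\Gm$. The group $G=G_0/B$ contains no non-zero abelian subvariety. It is an extension of a quotient $A$ of $A_0$ by $\Gm/\mu_m\cong\Gm$, and its class pulls back to $\calQ_0^m$. In particular $A\ne0$, and the map $G_0\to G$ multiplies $\nu$ by $m$.

Let $g$ be the image of $g(s)-g(s')$ in $G$. It has degree $O(Z^{2\eta})$, and it satisfies
\[
\nu(g)\ll\log Z,\qquad\hat h(\pi g)\ll Z.
\]
The group $G$ does not depend on $\eta$, so we may assume that $\eta\le\eta_0/3$. Lemma~\ref{lsemi}, with $H$ a suitable constant multiple of $Z$, shows that $g$ is torsion of order $O(1)$.

Thus the images of $s$ and $s'$ in $A$ differ by an element of a fixed finite set. The map $\tC\to A$ is not constant, because $\tC$ generates $A_0$. So for a given $s'$ there are $O(1)$ possibilities for $s$. This completes the proof of Proposition~\ref{pcount} and of Theorem~\ref{thcount}.

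\begin{remark}\label{rmissing}
Fix $\varepsilon>0$. In case~\eqref{ecasei}, the isogeny estimate and~\eqref{ey} show that every point of $\Sigma_v$ of large height satisfies
\[
\bigl|F_{\gamma'}(\tau_3(0),\tau_4(0))\bigr|_v\le\exp(-M^{1/2-\varepsilon}).
\]
Suppose that the curves with invariants $x_3(P)$ and $x_4(P)$ are not isogenous. Then finiteness would follow from a lower bound $\exp(-M^\theta)$ for the left-hand side, with any $\theta<1/2$, at each $v\in S$. Such a bound would separate a fixed algebraic number from the isogeny class of another. Our argument shows only that approximations of this quality are extremely rare, and we do not know how to exclude an isolated one.
\end{remark}

\end{document}
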